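\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sig}{\mathfrak S}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fractional slopes over unramified fields]{Reductions of crystalline representations\\ of fractional slope over unramified fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Ghate and Vangala computed the mod $p$ reductions of two-dimensional crystalline representations of $G_{\Q_p}$ of fractional slope less than $p-1$. We replace $\Q_p$ by an arbitrary finite unramified extension and go past the bound $p-1$. For $p\ge5$ we give a closed formula on explicit polyhedra of slopes attached to good congruence classes, with no bound on the weights or the slopes. For $p\ge24t+7$ we also treat the bad classes. We determine the reduction on inertia for all weights up to $p^{t+1}/2$ and all fractional slopes up to roughly $1/(p+1)$ times the least weight, and also for larger weights that avoid certain deep congruences. No genericity of the reduction is assumed. In this range the reduction is irreducible or scalar on inertia, which gives an analogue over unramified fields of the conjecture of Breuil, Buzzard and Emerton.
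\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $K$ the unramified extension of $\Q_p$ of degree $f$. This paper is about the semi-simplified reduction $\bar V$ of a two-dimensional crystalline representation $V$ of $G_K$.

For $K=\Q_p$, Bhattacharya, Ghate and Vangala \cite{BGV} found the reduction of $V_{k,a_p}$ for large $k$ and fractional slope $v(a_p)<p-1$, in all good and many bad congruence classes of $k$. Their introduction surveys the earlier work on small slopes. Very large slopes are treated in \cite{BLZ,BL}. Liu, Truong, Xiao and Zhao \cite{LTXZ} determined the slopes at which a very generic reducible reduction occurs, by proving the ghost conjecture of Bergdall and Pollack in that case; see \cite{Wang} for non-generic cases. The methods of \cite{BGV,LTXZ} rest on the Langlands correspondence for $\GL_2(\Q_p)$. For $f>1$, the published computations known to us require small weights or parameters of large valuation \cite{Dou,Guz1,Guz2}.

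We now fix notation. Let $E/\Q_p$ be a finite extension, enlarged whenever necessary, with integers $\OO$, residue field $\F$ and valuation $v$, where $v(p)=1$. Fix $\iota_0:K\to E$ and put $\iota_n=\iota_0\circ\mathrm{Frob}^n$. Sequences indexed by $n\in\Z$ have period $f$ unless we say otherwise. Take integers $h_n\ge1$ and elements $\alpha_n\in E^\times$, and put
\[
\nu_n=v(\alpha_n),\qquad \nu=\nu_0+\dots+\nu_{f-1}.
\]
We always assume $0<2\nu<h_0+\dots+h_{f-1}$. Let $V=V_{h,\alpha}$ be the crystalline representation for which the $\iota_n$-part of $D_{\rm cris}(V)$ has a basis $\mathbf e_n,\mathbf e_n'$, filtration jumps $-h_n$ and $0$, and
\[
\varphi(\mathbf e_{n+1})=\alpha_n^{-1}\mathbf e_n,\qquad
\varphi(\mathbf e'_{n+1})=p^{-h_n}\alpha_n\mathbf e'_n,\qquad
\mathrm{Fil}^0=E(\mathbf e_n+\mathbf e'_n).
\]
We call $\nu$ the slope and the $\nu_n$ the partial slopes. Up to twist, this family contains every irreducible two-dimensional crystalline representation of regular weight whose two Frobenius slopes differ and whose Hodge lines are not eigenlines of $\varphi^f$. For $f=1$ we have $V=V_{h+1,a_p}$ with $a_p=\alpha+p^h/\alpha$, and $v(a_p)=\nu$.

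For $f\mid g$, let $\omega_g$ be the fundamental character of level $g$ attached to a fixed extension of $\iota_0$. We say that $\bar V$ has \emph{exponent} $c$ if $\omega_{2f}^c$ occurs in $\bar V|_{I_K}$. Since $\det V$ is known, an exponent determines $\bar V|_{I_K}$, and it determines $\bar V$ if $\bar V$ is irreducible.

\begin{definition}\label{def:good}
An integer $m=pk+a$, with $k\ge1$ and $0\le a<p$, is \emph{good} if
\begin{align*}
a+(p-2)i&\ge2+2v(k-i)&&(0\le i<k),\\
p-1-a+(p-2)i&\ge2+2v(k+1+i)&&(i\ge0).
\end{align*}
\end{definition}

For most $k$ this just says $2\le a\le p-3$. Our first result is a closed formula.

\begin{theorem}\label{thm:good}
Let $p\ge5$ and let $(m_n)$ be good integers. Put
\[
k_{n+1}=\lfloor m_n/p\rfloor,\quad l_n=\lfloor (h_n+k_n-m_n)/2\rfloor,\quad
j_n=k_n-l_n,\quad d_n=h_n+k_n-pk_{n+1},
\]
and assume $0\le l_n<\min(h_n,k_n)$. Let $J\subset\Z/f$ be the set of $n$ with $h_n+k_n-m_n$ odd. Put
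\[
A_n=v\binom{j_n+h_n}{l_n}-v\binom{k_n}{l_n},\qquad
A'_n=v\binom{j_n+h_n-l_n-1}{j_n}-v\binom{k_n}{l_n}.
\]
Put $w_n=v(j_n(j_n+h_n))$ for $n\in J$, and $w_n=v(l_n(h_n-l_n))\le\infty$ for $n\notin J$. Suppose that there are rational numbers $\mu_n$ with
\[
0<2\mu_n-k_n+A_n+A'_n<1+w_n,\qquad
\nu_n=\begin{cases}\mu_{n+1}+\mu_n-j_n+A'_n& (n\in J),\\
\mu_{n+1}-\mu_n+l_n-A_n&(n\notin J).\end{cases}
\]
Then $\bar V$ is irreducible if and only if $|J|$ is odd. It has exponent $\sum_{n=0}^{2f-1}r_np^n$, where $r_n=l_n$ if an even number of the integers $0,\dots,n$ have class in $J$, and $r_n=d_n-l_n$ otherwise.
\end{theorem}

When $|J|$ is odd, the conditions define an open polyhedron of partial slopes. For example, take $p=7$, $f=2$, $h=(24,30)$ and $m=(23,31)$. Then $\bar V$ is irreducible of exponent $474$ whenever $3<\nu_0+\nu_1<4$ and $0<\nu_0-\nu_1<1$. For $f=1$ and $J=\{0\}$ the theorem reads as follows.

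\begin{corollary}\label{cor:Qp}
Let $p\ge5$ and $h=(p-1)k+a+2l+1$, where $0\le l<k$, $0\le a<p$ and $pk+a$ is good. Put $j=k-l$. If $0<v(a_p)<h/2$ and
\[
0<v(a_p)-l-v\binom kl+v\binom{j+h}{l}<1+v(j(j+h)),
\]
then $\bar V_{h+1,a_p}\simeq\ind(\omega_2^{a+l+1+lp})$.
\end{corollary}

In the notation of \cite{BGV}, the choices $(l,a)=(i,b-2i)$ and $(i+1,p-3+b-2i)$ give the exponents in parts (i) and (iii) of their Theorem 1.1. The shift by $t$ in their Theorem 1.2 is the term $v\binom kl$.

Our second result removes the restriction to good classes. Fix an integer $t\ge1$ and put $X=\nu+2t+1$. Let $v^+(m)=\max(0,v(m)-t)$ for $m\ne0$, and $v^+(0)=0$. Call an integer $c$ \emph{shallow} if
\begin{equation}\label{eq:shallow}
\sum_{|m-c|\le3X+j}v^+(m)\le\frac j{5p}\qquad\text{for all real }j\ge0.
\end{equation}
Put $\theta_n=\lfloor\sum_{j\ge1}h_{n-j}p^{-j}\rfloor$. Call $(\nu_n)$ \emph{fractional} if $\sum_{n=0}^{f-1}c_n\nu_n\notin\Z$ for every non-zero $(c_n)\in\Z^f$ with all $|c_n|\le3^f$. For $f=1$ this means $2\nu,3\nu\notin\Z$.

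\begin{theorem}\label{thm:main}
Let $p\ge24t+7$. Assume that
\begin{enumerate}
\item[(H1)] $h_n\ge(p+1)(\nu+2t+2)$ for all $n$;
\item[(H2)] $0$, $h_n$, $\theta_n$ and $h_n+\theta_n$ are shallow for all $n$;
\item[(H3)] $(\nu_n)$ is fractional.
\end{enumerate}
Then $\bar V|_{I_K}$ depends only on the weights and the partial slopes. It is given by the rule of Theorem \ref{thm:rule}, applied to any rational solution of the explicit piecewise linear system \eqref{eq:system} in $2f$ unknowns. Moreover, either $\bar V$ is irreducible, or $\bar V|_{I_K}$ is scalar and $\sum_{n=0}^{f-1}h_n$ is even.
\end{theorem}

Given (H1), hypothesis (H2) is automatic if all $h_n\le p^{t+1}/2$. If $3X\le p^t$, the integers that are not shallow have upper density $O((\nu+p)/p^{t+1})$, so arbitrarily large weights are also allowed. Both facts are proved in Lemma \ref{lem:shallow}.

Breuil, Buzzard and Emerton conjectured that $\bar V_{k,a_p}$ is irreducible when $k$ is even and $v(a_p)\notin\Z$; see \cite[Conjecture 4.1.1]{BG}. We obtain the following analogue over $K$.

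\begin{corollary}
Let $p\ge24t+7$ and $(p+1)(\nu+2t+2)\le h_n\le p^{t+1}/2$ for all $n$. If $\sum_{n=0}^{f-1}h_n$ is odd and $(\nu_n)$ is fractional, then $\bar V$ is irreducible.
\end{corollary}

\begin{remark}
One would like a description of $\bar V$ for all primes, weights and parameters, and we do not obtain this. Outside the polyhedra of Theorem \ref{thm:good} we need $p\ge31$ and (H1)--(H3). In particular, for $f=1$ our theorems reach much larger slopes than \cite{BGV} but do not contain all the cases treated there. When $\bar V$ is reducible we compute only its restriction to inertia.
\end{remark}

The proofs use Kisin's vector bundle on the open unit disc \cite{Kis}, which was applied to this problem by Bergdall and Levin \cite{BL} and by Guzman \cite{Guz1}. We modify the bundle at $u=0$, to an order close to $h/p$. After that, only the modification at $u=p$ affects the reduction (Lemma \ref{lem:glue}). Discarding the other points is in the spirit of the truncated monodromy condition of \cite{LLHLM}, and the matrix factorization used for it is a standard one from the theory of the Robba ring. In Section \ref{sec:good} we solve the remaining problem with classical hypergeometric Pad\'e approximants. In Section \ref{sec:bad} we view it as a fixed point problem on a tree and evaluate it with Vandermonde determinants.

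\section{Preliminaries}

\subsection{Valuations of consecutive integers}

\begin{lemma}\label{lem:binom}
The product of $i+1$ consecutive positive integers, divided by $i!$, has valuation at most the largest valuation of a factor. In particular $v\binom Ni\le\max_{0\le j<i}v(N-j)$ for $1\le i\le N$.
\end{lemma}
\begin{proof}
Let $N_0$ be a factor of largest valuation. Every other factor $N_0\pm j$ has valuation at most $v(j)$. So the other factors contribute at most $v(i_1!\,i_2!)\le v(i!)$, where $i_1+i_2=i$.
\end{proof}

\begin{lemma}\label{lem:shallow}
Let $p\ge24t+7$.
\begin{enumerate}
\item[(i)] If {\rm(H1)} holds and all $h_n\le p^{t+1}/2$, then {\rm(H2)} holds.
\item[(ii)] If $3X\le p^t$ and $c$ is not shallow, then for some $e\ge1$ it lies within $3X+10p(e+1)$ of a non-zero multiple of $p^{t+e}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each integer $c$ in (H2) satisfies $c+3X\le0.57p^{t+1}$. Put $Y=c+3X+j$. The sum in \eqref{eq:shallow} vanishes unless $Y\ge p^{t+1}$. In that case $j\ge0.43Y$, and the sum is at most $2Y/((p-1)p^t)\le j/(5p)$.

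(ii) Suppose that \eqref{eq:shallow} fails for $j$, and let $e$ be the largest summand. The sum is at most $e+2(3X+j)/((p-1)p^t)\le e+1+j/(10p)$. Hence $j<10p(e+1)$.
\end{proof}

\subsection{Frobenius modules}\label{sec:phi}

Let $\Sig=\OO[[u]]$, and let $\varphi$ act on series by $u\mapsto u^p$. For a Laurent series $F=\sum F_iu^i$ put $v_s(F)=\min_i(v(F_i)+is)$; for a matrix take the minimum over the entries. Put $\Phi_n=\diag(\alpha_n^{-1},p^{-h_n}\alpha_n)$.

Let $\mathcal M_n$ be the module of columns $z$ of two analytic functions on the open unit disc such that, for every $j\ge0$, the two entries of $(\Phi_n\cdots\Phi_{n+j-1})^{-1}z$ are congruent modulo $(u^{p^j}-p)^{h_{n+j}}$. The map $\Phi_n\varphi$ identifies $\varphi^*\mathcal M_{n+1}$ with $\mathcal M_n$ away from $u=p$. The sum of the $\mathcal M_n$ over a period is the module attached to $D_{\rm cris}(V)$ in \cite[\S1.2]{Kis}, for the uniformizer $p$. (It is dual to the module of the effective object $D_{\rm cris}(V^*)$.)

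Let $G_\infty$ be the Galois group of $K(p^{1/p^\infty})$. Let $\mathcal R$ be the Robba ring over $E$, and $\mathcal R^{\rm int}$ its subring of series with integral coefficients. We use three known facts.
\begin{itemize}
\item Over $\mathcal R$, the module $\bigoplus\mathcal M_n$ descends to an \'etale $\varphi$-module over $\mathcal R^{\rm int}[1/p]$ whose completion corresponds to $V|_{G_\infty}$ \cite[1.3.8, 1.3.13, 2.1.5]{Kis}.
\item Such an \'etale descent is unique \cite[Theorem 6.3.3]{Ked}.
\item \'Etale $\varphi$-modules over the completed ring, integrally and modulo $p$, are equivalent to representations of $G_\infty$ \cite[A1.2]{Fon}.
\end{itemize}
Thus, suppose that $Z_n$ are bases of $\mathcal M_n\otimes\mathcal R$ with $Z_n=\Phi_n\varphi(Z_{n+1})P_n$ and $P_n\in\GL_2(\mathcal R^{\rm int})$. Then the matrices $\bar P_n\in\GL_2(\F((u)))$ describe the reduction of a $G_\infty$-stable lattice in $V$. This determines $\bar V$, because semi-simple mod $p$ representations are tame. We say that $(\bar P_n)$ \emph{computes} $\bar V$.

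A \emph{stable line of period $g$}, where $f\mid g$, is a sequence of primitive vectors $z_n\in\F[[u]]^2$ of period $g$ with
\begin{equation}\label{eq:line}
\bar P_nz_n\in u^{r_n}\F[[u]]^\times\varphi(z_{n+1}),\qquad r_n\in\Z.
\end{equation}
It corresponds to a subcharacter over the unramified extension of $\Q_p$ of degree $g$, equal on inertia to $\omega_g^{r_0+r_1p+\dots+r_{g-1}p^{g-1}}$. A stable line of period $2f$ always exists. One of period $f$ exists if and only if $\bar V$ is reducible.

\subsection{A gluing lemma}

For a $2\times2$ matrix $Q$ put
\[
v_{s,\xi}(Q)=\min\bigl(v_s(Q_{11}),\,v_s(Q_{22}),\,v_s(Q_{12})+\xi,\,v_s(Q_{21})-\xi\bigr).
\]
Fix rational numbers $1/p<s<1$ and $0\le\xi_n\le s$, and write $v^{(n)}=v_{s,\xi_n}$. Let $\mathfrak n$ be one of the following algebras of matrices analytic on the disc $v(u)\ge s$:
\begin{enumerate}
\item[(I)] those whose value at $0$ is strictly upper triangular;
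\item[(II)] those which vanish at $0$. In this case we require $\xi_n=0$.
\end{enumerate}

\begin{lemma}\label{lem:glue}
Let $Y_n\in M_2(\Sig[1/p])$ have its two rows congruent modulo $(u-p)^{h_n}$. Suppose that
\[
Y_n=T_nN_n=\Phi_n\varphi(T_{n+1})P_n,
\]
where $T_n\in\GL_2(E[u^{\pm1}])$, $N_n\in1+\mathfrak n$, $P_n\in M_2(\Sig[1/u])$ and $\det P_n\in(u-p)^{h_n}\Sig[1/u]^\times$. Suppose also that, for some $\delta>0$,
\begin{enumerate}
\item[(a)] $v^{(n)}(P_n^{-1}\varphi(N_{n+1}-1)P_n)\ge\delta$;
\item[(b)] $v^{(n)}(P_n^{-1}\varphi(Q)P_n)\ge v^{(n+1)}(Q)+\delta$ for all $Q\in\mathfrak n$.
\end{enumerate}
Then $(\bar P_n)$ computes $\bar V$.
\end{lemma}
\begin{proof}
The matrices analytic on the circle $v(u)=s$ form an orthogonal sum of algebras $\mathfrak n\oplus\mathfrak b$. Here $\mathfrak b$ consists of the series in $u^{-1}$, with lower triangular constant term in case (I). By successive approximation, any $Q$ with $v^{(n)}(Q-1)\ge\delta$ factors uniquely as $N^*M^*$, where $N^*-1\in\mathfrak n$ and $M^*-1\in\mathfrak b$ have valuation at least $\delta$. If $\tilde Q=\tilde N^*\tilde M^*$ is a second such matrix, then
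\[
(N^*)^{-1}\tilde N^*-M^*(\tilde M^*)^{-1}=(N^*)^{-1}(\tilde Q-Q)(\tilde M^*)^{-1}.
\]
Orthogonality gives $v^{(n)}(\tilde N^*-N^*)\ge v^{(n)}(\tilde Q-Q)$.

Given $N_{n+1}^*\in1+\mathfrak n$ with $v^{(n+1)}(N^*_{n+1}-1)\ge\delta$, define $N_n^*$ by the factorization
\[
P_n^{-1}\varphi(N_{n+1}N^*_{n+1})P_n=N_n^*M_n^*.
\]
By (a) and (b) this is defined and is a contraction. So there is a solution of period $f$.

The matrix $Z_n=Y_nN_n^*$ is a basis of $\mathcal M_n$ on $s\le v(u)<\infty$, since $u=p$ is the only point of modification there. On the circle we have
\[
Z_n=\Phi_n\varphi(Z_{n+1})P_n(M_n^*)^{-1}.
\]
The matrix $P_n(M_n^*)^{-1}$ is invertible on $0<v(u)\le s$. So this identity extends $Z_n$, one annulus at a time, to a basis on the punctured open disc. Finally, $0\le\xi_n\le s$ implies that all coefficients of $M_n^*-1$ have positive valuation. Thus $P_n(M_n^*)^{-1}$ lies in $\GL_2(\mathcal R^{\rm int})$ and reduces to $\bar P_n$.
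\end{proof}

\section{Good congruence classes}\label{sec:good}

\subsection{Hypergeometric polynomials}

Let $h,b\ge1$ and $-1\le e<\min(b,h)$. Put $b'=b+h-1-e$. The set of integers $S=[0,e]\cup[b,b']$ has $h+1$ elements. For $i\in S$ put $c_i=\prod_{i'\in S\setminus\{i\}}(i-i')^{-1}$, and let $\mathbf f(e,b)$ be the column with entries
\[
F=\sum_{i=0}^ec_i(u/p)^i,\qquad G=-\sum_{i=b}^{b'}c_i(u/p)^i.
\]
The divided difference $\sum c_iQ(i)$ vanishes when $\deg Q<h$. Hence $(u-p)^h$ divides $F-G$. Up to sign,
\begin{equation}\label{eq:ci}
c_i=\frac{(b-1-i)!}{i!\,(e-i)!\,(b'-i)!}\quad(i\le e),\qquad
c_i=\frac{(i-e-1)!}{i!\,(i-b)!\,(b'-i)!}\quad(i\ge b).
\end{equation}

\begin{lemma}\label{lem:hyp}
If $e\ge0$, then $bc_0c_b=\pm(b'-e)c_ec_{b'}$. As long as the two indices lie in the same interval of $S$, the following are integers:
\[
\binom{b-1}i\frac{c_i}{c_0},\qquad \binom{b+i}i\frac{c_{b+i}}{c_b},\qquad
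\binom{b'-e+i}i\frac{c_{e-i}}{c_e},\qquad\binom{b'-e-1}i\frac{c_{b'-i}}{c_{b'}}.
\]
\end{lemma}
\begin{proof}
Both claims follow from \eqref{eq:ci}. Up to sign the four numbers are $\binom ei\binom{b'}i$, $\binom{b'-b}i\binom{b-e-1+i}i$, $\binom ei\binom{b-e-1+i}i$ and $\binom{b'-b}i\binom{b'}i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:good}}

We drop the index $n$ where possible. Write $m=pk_{n+1}+a$, so that $2\le a\le p-3$. Goodness implies
\begin{equation}\label{eq:outer}
v(m-i)\le i/2\quad(0\le i<m),\qquad v(m+1+i)\le i/2\quad(i\ge0).
\end{equation}
Put $\beta=2\mu-k+A+A'$ and $\beta'=1+w-\beta$. Both are positive and their sum is at least $1$. So we can choose $\xi\in[0,\frac12]$ with $\xi<\beta$ and $\frac12-\xi<\beta'$. We shall apply Lemma \ref{lem:glue} in case (I), with $s=\frac12$.

Choose $\lambda_n\in E$ of valuation $\mu_n$ and put $T=\diag(\lambda,\lambda^{-1}u^k)$. Let the first column of $Y$ be a multiple of $\mathbf f(l,k+1)$. Let the second be a multiple of $\mathbf f(l,k)$ if $n\in J$, and of $\mathbf f(l-1,k)$ otherwise. Scale the columns so that $N=T^{-1}Y$ is upper unipotent at $0$. Comparing degrees gives $\det Y=u^k(1-u/p)^h$. For the two columns, $b'-e$ takes the values $m$ and $m+1$, which are prime to $p$.

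\emph{The matrix $N$.} By \eqref{eq:ci}, the top coefficients of $Y_{11}$ and $Y_{21}$ have valuations
\begin{equation}\label{eq:top}
\mu-l+A\qquad\text{and}\qquad\mu-j-h+A'.
\end{equation}
By the first part of Lemma \ref{lem:hyp}, the coefficient of $u$ in $N_{21}$ then has valuation $\beta-1-v(k+1)$. By \eqref{eq:ci} again, its product with $N_{12}(0)$ is $\pm j(j+h)/(pk(k+1))$ if $n\in J$, and $\pm l(h-l)/(pk(k+1))$ otherwise. So $v(N_{12}(0))=\beta'-1-v(k)$. Lemmas \ref{lem:binom} and \ref{lem:hyp} now give these lower bounds for valuations of coefficients:
\begin{equation}\label{eq:N}
\begin{array}{ll}
u^i\text{ in }N_{12}:&\beta'-1-i-\max_{0\le i'\le i}v(k-i'),\\[2pt]
u^{i+1}\text{ in }N_{21}:&\beta-1-i-\max_{0\le i'\le i}v(k+1+i'),\\[2pt]
u^{i+1}\text{ in }N_{11}:&-1-i-\max_{0\le i'\le i}v(k-i'),\\[2pt]
u^{i+1}\text{ in }N_{22}:&-1-i-\max_{0\le i'\le i}v(k+1+i').
\end{array}
\end{equation}
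In the first and third lines only $i<k$ occurs.

\emph{The matrix $P$.} Put $P=(\Phi_n\varphi(T_{n+1}))^{-1}Y$, so that $\det P=u^{d-h}(p-u)^h$. By \eqref{eq:top} and the hypothesis on $\nu_n$, the top coefficient of $P_{11}$ is a unit if $n\notin J$, and that of $P_{21}$ is a unit if $n\in J$. The determinant shows the same for $P_{22}$ and $P_{12}$ respectively. By the first part of Lemma \ref{lem:hyp}, the product of the two top coefficients has valuation $\beta$ in the first column of $P$, and $\beta'$ in the second.

Hence $P=\Pi M$, where, up to units in its entries,
\[
\Pi=\begin{pmatrix}u^l&0\\0&u^{l+a}\end{pmatrix}\quad(n\notin J),\qquad
\Pi=\begin{pmatrix}0&u^l\\u^{l+a+1}&0\end{pmatrix}\quad(n\in J).
\]
Here $M$ is a polynomial in $u^{-1}$ with lower unipotent constant term. The constant term of $M_{21}$ has valuation $\beta$, and the coefficient of $u^{-1}$ in $M_{12}$ has valuation $\beta'$. By Lemmas \ref{lem:binom} and \ref{lem:hyp} and by \eqref{eq:outer}, moving $i$ places down from the top of any entry raises the valuation by at least $i/2$. Therefore $\bar M=1$ and $v^{(n)}(M)\ge0$. Since $\det M=(1-p/u)^h$, also $v^{(n)}(M^{-1})\ge0$.

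\emph{Gluing.} It follows that
\[
v^{(n)}(P^{-1}\varphi(Q)P)=v_{p/2,\,\Xi}(Q),
\]
where $\Xi=a/2+\xi$ if $n\notin J$ and $\Xi=(a+1)/2-\xi$ if $n\in J$. In both cases $a\le2\Xi\le a+1$. Checking on monomials gives (b) for any $\delta\le\frac12$.

For (a), use \eqref{eq:N} at the index $n+1$. The terms of $N_{12}$ and $N_{21}$ contribute at least
\begin{gather*}
\beta'_{n+1}+\tfrac12(a+(p-2)i)-1-\max_{i'\le i}v(k_{n+1}-i'),\\
\beta_{n+1}+\tfrac12(p-1-a+(p-2)i)-1-\max_{i'\le i}v(k_{n+1}+1+i').
\end{gather*}
These are positive by Definition \ref{def:good}. That definition also bounds both maxima by $\frac12((p-2)(i+1)-3)$, so the diagonal terms contribute at least $\frac32$.

Thus $(\bar\Pi_n)$ computes $\bar V$. The two exponents in $\Pi_n$ are $l_n$ and $d_n-l_n$. Starting from the first basis vector at $n=0$ we get a stable line with the stated $r_n$. If $|J|$ is even, it has period $f$. If $|J|$ is odd, then $0<|r_n-r_{n+f}|\le p-2$. So its inertial character differs from its $p^f$-th power, and $\bar V$ is irreducible. \qed

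\section{Bad congruence classes}\label{sec:bad}

This section proves Theorem \ref{thm:main}. The argument treats good and bad classes together. We assume $p\ge24t+7$, (H1) and (H2). Hypothesis (H3) is first used in \S\ref{sec:fixed}.

\subsection{The order of the modification}

Define $S:\Z\to\Z$ by $S(0)=0$ and $S(m)-S(m-1)=v^+(m)$. If $c$ is shallow, then so is $-c$, we have $S(-c)=-S(c)$, and
\begin{equation}\label{eq:S}
v^+(m)\le\frac j{5p},\qquad |S(m)-S(c)|\le\frac j{5p}\qquad\text{whenever }|m-c|\le3X+j.
\end{equation}
Put $\gamma_n=S(h_n+\theta_n)-S(h_n)-S(\theta_n)$. For a real sequence $(k_n)$ define
\begin{gather*}
B_n=\max_{j\ge0}\Bigl(\tfrac12(k_{n+j}-\gamma_{n+j})-\nu_n-\dots-\nu_{n+j-1}\Bigr),\\
L_n=B_n-B_{n+1}+\nu_n,\qquad d_n=h_n+k_n-pk_{n+1}.
\end{gather*}
Then $B_n=\max(\frac12(k_n-\gamma_n),B_n-L_n)$. In particular $L_n\ge0$, and $\sum_{n=0}^{f-1}L_n=\nu$.

\begin{lemma}\label{lem:k}
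There are integers $k_n$ with $|d_n-2L_n|\le(p+3)/2$. For any such integers,
\[
k_n\ge X,\qquad|k_n-\theta_n|\le X,\qquad v(pk_n)\le t.
\]
\end{lemma}
\begin{proof}
Given a point $(L_n)$ of the simplex $L_n\ge0$, $\sum L_n=\nu$, solve $pk_{n+1}-k_n=h_n-2L_n$ for a real periodic sequence $(k_n)$, and recompute $(L_n)$ from it. This is a continuous map of the simplex to itself, so it has a fixed point. Rounding the $k_n$ changes each $B_n$ by at most $\frac14$, and hence changes $d_n-2L_n$ by at most $(p+3)/2$.

For such integers we have $(p-1)\min k_n\ge\min h_n-2\nu-(p+3)/2\ge(p-1)X$. Also $|k_n-\theta_n|\le1+\max|d_n|/(p-1)\le X$. Finally, $pk_{n+1}=h_n+k_n-d_n$ is within $3X+p$ of $h_n+\theta_n$. So $v^+(pk_{n+1})=0$ by \eqref{eq:S}.
\end{proof}

Fix such integers. Define the compact convex set
\[
\Omega_n=\{(\mu,\mu'):\ \mu\ge B_n-2t,\ \ \mu'\ge-B_n-2t,\ \ -v(pk_n)\le\mu+\mu'\le0\}.
\]

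\subsection{A map on lattices}

By a \emph{lattice} we mean an $\OO$-lattice $\Lambda\subset E^2$ with a basis of unit determinant. Its \emph{invariants} $(\mu,\mu')$ are the least valuations of the first and second coordinates on $\Lambda$. Put
\[
q=\mu-\mu',\qquad\kappa=-\mu-\mu'\ge0.
\]
Every rational pair with $\kappa\ge0$ occurs. The matrix $\diag(0,m)$ preserves $\Lambda$ if and only if $\kappa\le v(m)$. The two coordinates, rescaled, reduce to non-zero functionals $\bar F,\bar G$ on $\bar\Lambda$. These are proportional if and only if $\kappa>0$.

As $E$ varies, the lattices are the rational points of a real tree, with $\dist(\Lambda,\tilde\Lambda)=\min\{r:p^r\Lambda\subset\tilde\Lambda\}$. The diagonal lattices form a line, which we call the \emph{axis}. The lattice $\Lambda$ is at distance $\kappa/2$ from the axis. Its \emph{foot} on the axis is the diagonal lattice with the same $q$. In particular
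\begin{equation}\label{eq:dist}
2\dist(\Lambda,\tilde\Lambda)=\kappa+\tilde\kappa+|q-\tilde q|\qquad\text{if }q\ne\tilde q.
\end{equation}
The directions at $\Lambda$ are the lines $\ell\subset\bar\Lambda$. If $z$ lifts a generator of $\ell$, the point at small distance $\delta$ in that direction is $p^{-\delta}\OO z+p^\delta\Lambda$. The lines $\ker\bar F$ and $\ker\bar G$ point to the two ends of the axis.

Fix $n$ and drop it from $h,k,d,B,L,\gamma,\alpha$. Put $m=pk_{n+1}$. For a lattice $\Lambda$ with invariants $(\mu,\mu')$, put
\[
\rho=\mu-\nu_n,\qquad\rho'=\mu'+\nu_n.
\]
Let $\mathcal L\simeq\Lambda\otimes\Sig[1/u]$ be the module of columns $(F,G)$ over $E((u))$ with $(\alpha F_i,\,p^h\alpha^{-1}G_{i+m})\in\Lambda$ for all $i$. On $\mathcal L$ the functionals $F_i$ and $G_i$ have least valuations $\rho$ and $\rho'-h$. Define the saturated submodules
\[
W(a,b)=\{(F,G)\in\mathcal L:\ u^a\mid F,\ \ u^b\mid G,\ \ (u-p)^h\mid F-G\}.
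\]
Put $W=W(0,k)$, $W^F=W(1,k)$ and $W^G=W(0,k+1)$. Let $\Psi_n(\Lambda)$ be the image of $W$ under $(F,G)\mapsto(F_0,G_k)$. All of this commutes with enlarging $E$.

For large $R$, the quotient of $u^{-R}\Lambda\otimes\Sig$ by $W$ is finite free over $\OO$, and $u$ acts on it with characteristic polynomial $u^{2R+k-m}(u-p)^h$. So $W$ is free of rank two over $\Sig$. If $Y$ is a basis of $W$ and $g$ a basis of $\Lambda$, we can write
\begin{equation}\label{eq:Y}
Y=\Phi_n\diag(1,u^m)gP=\diag(1,u^k)g'N,\qquad N(0)=1,
\end{equation}
with $P\in M_2(\Sig[1/u])$ and $\det P\in u^{k-m}(u-p)^h\Sig^\times$. Hence $\det g'$ is a unit, and $\Psi_n(\Lambda)=W/uW$ is a lattice with basis $g'$. The construction respects inclusions and scalars, so $\Psi_n$ does not increase distances.

Let $\ell\subset\bar\Lambda$ be a line, and let $r$ be least with $u^r\ell\subset\bar W\subset\bar\Lambda((u))$. Write $\tau_n(\ell)$ for the image of $u^r\ell$ in $\bar W/u\bar W$. Then $\Psi_n$ maps a short segment in the direction $\ell$ isometrically to a segment in the direction $\tau_n(\ell)$. Indeed, if $2\delta$ is less than the valuation of a uniformizer of $E$, the elements of $W$ that lie in $\ell((u))$ modulo $p^{2\delta}$ are generated by $p^{2\delta}W$ and a lift of $u^r\ell$.

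Put $s=1-1/p$ and $C=(p+4)/4+4t$. Note that $2C<p-2$.

\begin{lemma}\label{lem:est}
Suppose that the invariants of $\Lambda$ lie in $\Omega_{n+1}$. Then those of $\Psi_n(\Lambda)$ lie in $\Omega_n$, and
\[
v_{1+1/p}(N)\ge-4t,\qquad v_s(P)\ge s(d/2-C).
\]
\end{lemma}
\begin{proof}
By hypothesis, $\rho$ and $-\rho'$ are within $2t$ of $B-L$, and $\rho+\rho'\ge-t$. Put
\[
k^*=k-\gamma,\qquad x=\max(0,\lfloor k^*/2-\rho\rfloor),\qquad y=k+h-x.
\]
We have $B\ge k^*/2$, with equality if $L>0$. So $L-2t-1\le x\le L+2t<X$. Hence the set of integers $\Sigma=[0,x)\cup[k,y)$ has $h$ elements. For $\sigma\in\Sigma$ let $Q_\sigma$ be the Lagrange polynomial that is $1$ at $\sigma$ and $0$ on the rest of $\Sigma$. Put $t_x=t$ if $x>0$, and $t_x=0$ if $x=0$.

\emph{Step 1: the polynomials $Q_\sigma$.} Put
\[
\pi(i)=\sum_{\sigma\in\Sigma}v^+(i-\sigma)=S(i)-S(i-x)+S(i-k)-S(i-y).
\]
Call the integers in $[0,x]\cup\{k,y\}$ base points. The difference of two base points is within $3X$ of one of $0,\pm h,\pm\theta_n,\pm(h+\theta_n)$. By \eqref{eq:S}, $\pi$ equals $S(h)+\gamma$ on $[0,x]$, and equals $S(h)$ at $k$ and $y$. For a base point $i_0$ we also have $|\pi(i)-\pi(i_0)|\le4|i-i_0|/(5p)$.

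Write $v(Q_\sigma(i))$ as a sum over $e\ge1$. The $e$-th term is the number of elements of $\Sigma\setminus\{\sigma\}$ congruent to $i$ modulo $p^e$, minus the number congruent to $\sigma$. Two residue classes meet an interval in sets whose sizes differ by at most one. So each term is at least $-1$, and at least $0$ if $x=0$. When $Q_\sigma(i)\ne0$, the terms with $e>t$ add up to $\pi(i)-v^+(i-\sigma)-\pi(\sigma)$. Hence, for any base points $i_0$ and $\sigma_0$,
\begin{equation}\label{eq:lag}
v(Q_\sigma(i))\ge\pi(i_0)-\pi(\sigma_0)-t_x-(|i-i_0|+|\sigma-\sigma_0|)/p.
\end{equation}

\emph{Step 2: the coefficients of $(F,G)\in W$.} Divisibility by $(u-p)^h$ says that $\sum_i(F_i-G_i)p^iQ(i)=0$ whenever $\deg Q<h$. Take $Q=Q_\sigma$. Then $F_\sigma p^\sigma$ (if $\sigma<x$) or $G_\sigma p^\sigma$ (if $\sigma\ge k$) equals, up to sign,
\[
\sum_{i\ge x}F_ip^iQ_\sigma(i)-\sum_{i\ge y}G_ip^iQ_\sigma(i).
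\]
Put $z=\min(\rho+x,\rho'+k^*-x)-t_x$. Apply \eqref{eq:lag} with $i_0=x$ in the first sum and $i_0=y$ in the second. Take $\sigma_0=\sigma$ if $\sigma<x$, and $\sigma_0\in\{k,y\}$ otherwise. Together with the trivial bounds for the remaining coefficients, this gives
\[
v(F_i)+i\ge z,\qquad v(G_i)+i\ge z+\gamma-\tfrac1p\max(0,\min(i-k,y-i)).
\]
If $x>0$, then $z\ge k^*/2-2t$. If $x=0$, then $\rho>k^*/2-1$ and $\rho'\ge-B-2t$. In both cases $z\ge k^*-B-2t$ and $v(F_i)+i\ge k^*/2-2t$. We also have $v(F_i)\ge\rho\ge B-L-2t$. Therefore
\begin{equation}\label{eq:FG}
v(F_i)+i\ge B-2t,\qquad v(G_i)+i\ge k-B-2t-\tfrac1p\max(0,\min(i-k,y-i)).
\end{equation}

\emph{Step 3: the new lattice and $N$.} The bounds on $F_0$ and $G_k$ are the first two conditions defining $\Omega_n$. For the third, note that $\partial=u\,d/du$ preserves $\mathcal L$, because $\diag(0,m)$ preserves $\Lambda$. So $(u-p)\partial$ preserves $W$. On $W/uW$ it acts as $-\diag(0,pk)$, whence $\kappa(\Psi_n\Lambda)\le v(pk)$. The two columns of $g'^{-1}$ have valuations at least $-B-2t$ and $B-2t$. With \eqref{eq:FG}, this gives the bound on $N$.

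\emph{Step 4: the matrix $P$.} Let $P_{(i)}$ be the coefficient of $u^i$ in $P$. By \eqref{eq:FG},
\begin{align*}
v(P_{(i)})&\ge\min\bigl(\rho'+v(F_i),\ \rho+h+v(G_{i+m})\bigr)\\
&\ge\min\bigl(L-4t-i,\ \ d-L-4t-i-\tfrac1p\max(0,d-x-i)\bigr),
\end{align*}
where $(F,G)$ runs over the columns of $Y$. Suppose that $i\le d/2-C$. By Lemma \ref{lem:k}, both $L-4t-i$ and $d-L-4t-i$ are at least $d/2-C-i+\frac14$. Also $d-x-i\le(d-L-4t-i)+6t+1$, and $(6t+1)/p\le s/4$. Hence $v(P_{(i)})\ge s(d/2-C-i)$. For larger $i$ this holds because $P$ is integral.
\end{proof}

By the lemma, $\bar P$ has $u$-adic order at least $d/2-C$, while $\det\bar P$ has order $d$. As $C+1<p/2$ and $uW\subset W^F,W^G\subset W$, we obtain
\begin{equation}\label{eq:window}
\prod_{i\ge(d+p)/2}u^i\bar\Lambda\ \subset\ \bar W,\ \bar W^F,\ \bar W^G\ \subset\prod_{i>(d-p)/2}u^i\bar\Lambda.
\end{equation}
If the invariants of $\Lambda$ are only within a small $\delta$ of $\Omega_{n+1}$, then Steps 1, 2 and 4 hold with errors $O(\delta)$. So \eqref{eq:window} holds on an open neighbourhood $\Omega_{n+1}^+$ of $\Omega_{n+1}$ in the half-plane $\kappa\ge0$.

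\begin{corollary}\label{cor:cycle}
Let $\Lambda_n=\Psi_n(\Lambda_{n+1})$ be lattices of period $f$ with invariants in $\Omega_n$.
\begin{enumerate}
\item[(i)] For compatible bases in \eqref{eq:Y}, the sequence $(\bar P_n)$ computes $\bar V$.
\item[(ii)] Given a stable line \eqref{eq:line}, let $\ell_n\subset\bar\Lambda_n$ be spanned by $z_n(0)$. Then $|2r_n-d_n|<p-2$, the integer $r_n$ is least with $u^{r_n}\ell_{n+1}\subset\bar W_n$, and $\tau_n(\ell_{n+1})=\ell_n$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Choose bases $g_n$ of $\Lambda_n$, and choose $Y_n$ so that $g=g_{n+1}$ and $g'=g_n$ in \eqref{eq:Y}. Apply Lemma \ref{lem:glue} in case (II), with $T_n=\diag(1,u^{k_n})g_n$. Since $v_s(\det P)=sd$, conjugation by $P$ lowers $v_s$ by at most $2Cs$. On $\mathfrak n$, the map $\varphi$ raises $v_s$ by at least $(p-1)s$. This gives (b). Condition (a) holds because $p\ge24t+7$ gives
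\[
v_s(\varphi(N-1))\ge p-2-1/p-4t>2Cs.
\]
(ii) The vector $u^{r_n}\varphi(z_{n+1})$ is primitive in $\bar W_n$, so $|r_n-d_n/2|\le C$. It is congruent to $u^{r_n}z_{n+1}(0)$ modulo $u^{r_n+p}\bar\Lambda_{n+1}[[u]]$, which lies in $u\bar W_n$.
\end{proof}

A sequence whose period is a multiple of $f$ is handled by replacing $K$ with an unramified extension. This does not change $\bar V|_{I_K}$.

\subsection{Vandermonde determinants}

We now compute the invariants of $\Psi_n(\Lambda)$. Let $(a,b)$ be one of $(0,k)$, $(1,k)$, $(0,k+1)$. Write $\Delta(\Sigma)$ for the Vandermonde determinant of a finite set of integers.

\begin{definition}\label{def:psi}
A \emph{configuration of type $(a,b)$} is a pair of disjoint sets of integers $I\subset[a,\infty)$ and $I'\subset[b,\infty)$ with $|I|+|I'|=h$. A \emph{site} $i\in\Z$ carries the letter $F$ if $i<a$ or $i\in I$. It carries the letter $G$ if $i+m<b$ or $i+m\in I'$. It is \emph{single} if it carries exactly one letter. Let $n_F$ and $n_G$ count the single sites with each letter. The \emph{cost} of the configuration is
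\[
v(\Delta(I\cup I'))+\sum_{i\in I\cup I'}i-h|I'|+n_F\rho+n_G\rho'.
\]
Consider the configurations in which all sites $i\le(d-p)/2$ carry both letters and all sites $i\ge(d+p)/2$ carry none. There are at most $4^p$ of them. Let $U(a,b)$ be their least cost, and call those attaining it \emph{minimizers}. Define
\[
\psi_n(\mu,\mu')=\bigl(U(1,k)-U(0,k),\ \ U(0,k+1)-U(0,k)-h\bigr).
\]
\end{definition}

The map $\psi_n$ is continuous and piecewise linear. The \emph{pattern} of a configuration records the number of letters at each site.

\begin{lemma}\label{lem:pluck}
Suppose that $\Lambda$ has invariants $(\mu,\mu')\in\Omega^+_{n+1}$ and that $\rho-\rho'\notin\Z$. Then $\Psi_n(\Lambda)$ has invariants $\psi_n(\mu,\mu')$. Distinct minimizers of type $(a,b)$ have distinct patterns. The Pl\"ucker vector of the annihilator of $\bar W(a,b)$ is a sum of one non-zero term for each minimizer, namely a multiple of the wedge of the functionals $\bar F,\bar G$ given by its letters.
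\end{lemma}
\begin{proof}
Work in $u^{-R}\Lambda\otimes\Sig$ for large $R$. The submodule $W(a,b)$ is cut out by the independent functionals $F_i$ ($i<a$), $G_i$ ($i<b$) and $\sum_i(F_i-G_i)p^ii^r$ ($0\le r<h$). Let $\Theta(a,b)$ be their wedge product. After scaling, it reduces to the Pl\"ucker vector in question. The least valuation of a further functional $\phi$ on $W(a,b)$ is $v(\Theta(a,b)\wedge\phi)-v(\Theta(a,b))$. Both facts are seen by passing to a saturated integral basis of the span of the functionals.

Expanding $\Theta(a,b)$ gives one term for each configuration, with coefficient $\pm\Delta(I\cup I')p^{\sum i}$. The elements $F_i$, $G_{i+m}$ and $F_i\wedge G_{i+m}$ have valuations $\rho$, $\rho'-h$ and $-h$. So the valuation of the term is its cost minus $hb$, up to a constant independent of $(a,b)$.

Terms with different patterns are orthogonal. By \eqref{eq:window}, only the patterns allowed in the definition of $U$ survive in the reduction. Fix such a pattern. Its single sites are distinct modulo $p$, we have $p\mid m$, and $v(\Delta)$ is a sum over residue classes modulo $p$. So the letters at the single sites can be chosen independently, and the cost is additive in these choices. Changing one letter changes the cost by an element of $\pm(\rho-\rho')+\Z$, which is not zero. Hence each such pattern has a unique cheapest term, and there is no cancellation. The lemma follows.
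\end{proof}

By Lemmas \ref{lem:est} and \ref{lem:pluck} and continuity, $\psi_n(\Omega_{n+1})\subset\Omega_n$.

\begin{lemma}\label{lem:lin}
Let $(\mu,\mu')\in\Omega_{n+1}^+$ be rational, with associated $q,\kappa$. Let $(\mu_*,\mu'_*)$ be its image under $\psi_n$, with associated $q_*,\kappa_*$.
\begin{enumerate}
\item[(i)] Each of $\mu_*,\mu'_*$ lies in $c\rho+c'\rho'+\Z$ for some integers with $c+c'=\pm1$ and $|c|+|c'|\le3$.
\item[(ii)] Suppose that $\kappa_*>0$ and $q_*\notin\Z$. Then $q_*\in c(\rho-\rho')+\Z$ for some integer $c$ with $|c|\le2$, and $\kappa_*\le\kappa$. If $\kappa_*=\kappa$, then $\Psi_n$ maps the diagonal lattice with invariant $q$ to the diagonal lattice with invariant $q_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a rational point general if $\rho-\rho'\notin\Z$ and no two distinct affine functions among the costs defining $U$ agree there. General points are dense. For a given pattern, the cheaper letter at a single site is the same for all three types, unless the site is congruent to $0$ or $k$ modulo $p$. The first exception arises only from changing $a$, and the second only from changing $b$.

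(i) The assertion is a closed condition, so we may take the point general. Since $\bar W^F$ has codimension one in $\bar W$, the Pl\"ucker vector for $\bar W^F$ is that for $\bar W$ wedged with one functional. So there are minimizers of types $(0,k)$ and $(1,k)$ whose patterns differ at just one site. Their letters differ at no more than one other site. Subtracting their costs proves the claim for $\mu_*$. The same argument applies to $\mu'_*$.

(ii) Let $\tilde\Lambda$ have general invariants close to $(\mu,\mu')$. Then $\kappa(\Psi_n\tilde\Lambda)>0$, so $\bar W^F=\bar W^G$ for $\tilde\Lambda$. Thus there are minimizers of types $(1,k)$ and $(0,k+1)$ with the same pattern, and their letters differ at no more than two sites. So, near the invariants of $\tilde\Lambda$, the function $q_*$ is an integer plus $c(\rho-\rho')$ with $|c|\le2$. Passing to the limit gives the first claim.

Since $q_*\notin\Z$, we have $c\ne0$. Let $o$ be the diagonal lattice with invariant $q$. As $c\ne0$, we may choose $\tilde\Lambda$ with $q(\tilde\Lambda)\ne q$ and $q(\Psi_n\tilde\Lambda)\ne q(\Psi_no)$. Apply \eqref{eq:dist} to both sides of $\dist(\Psi_no,\Psi_n\tilde\Lambda)\le\dist(o,\tilde\Lambda)$ and pass to the limit. We get
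\[
\kappa(\Psi_no)+\kappa_*+|q(\Psi_no)-q_*|\le\kappa,
\]
which proves the other two claims.
\end{proof}

\subsection{Fixed points}\label{sec:fixed}

From now on assume (H3). Consider the system
\begin{equation}\label{eq:system}
(\mu_n,\mu'_n)=\psi_n(\mu_{n+1},\mu'_{n+1}),\qquad(\mu_n,\mu'_n)\in\Omega_n\qquad(n\in\Z/f).
\end{equation}
It has a solution by Brouwer's theorem. The solution set is a finite union of rational polytopes, so there is a rational solution. We write $q_n,\kappa_n$ for the associated quantities, and put $\rho_n=\mu_{n+1}-\nu_n$ and $\rho'_n=\mu'_{n+1}+\nu_n$.

\begin{lemma}\label{lem:nonres}
For a rational solution, $\rho_n-\rho'_n=q_{n+1}-2\nu_n$ is never an integer.
\end{lemma}
\begin{proof}
Suppose that it is an integer for some $n$. First let $\kappa_{n+1}=0$. Then $2\rho_n\in\Z$ and $\rho_n'\equiv\rho_n$ modulo $\Z$. Apply Lemma \ref{lem:lin}(i) at $n,n-1,\dots,n+1-f$. Modulo $\Z$, each of $\mu_{n+1-f}$ and $\mu'_{n+1-f}$ is $\rho_n$ plus a combination of $\nu_{n-1},\dots,\nu_{n+1-f}$ with integer coefficients of size at most $3^{f-1}$. Their difference is $q_{n+1}\equiv2\nu_n$. This contradicts (H3).

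Now let $\kappa_{n+1}>0$. If $j>n$, $\kappa_j>0$ and $q_j\notin\Z$, then Lemma \ref{lem:lin}(ii) gives $\kappa_{j+1}>0$ and $q_j\equiv c_j(q_{j+1}-2\nu_j)$ with $|c_j|\le2$. Apply this for $j=n+1,n+2,\dots$ until $q_j\in\Z$. This happens by $j=n+f$, since $q_{n+f+1}-2\nu_{n+f}\in\Z$. We obtain a relation modulo $\Z$ among $\nu_n,\dots,\nu_{n+f-1}$ with coefficients of size at most $2^f$, in which $\nu_n$ has coefficient $2$. This again contradicts (H3).
\end{proof}

Fix a rational solution. The $\OO$-lattices with invariants $(\mu_n,\mu'_n)$ form a finite set, which is non-empty for large $E$. By Lemmas \ref{lem:pluck} and \ref{lem:nonres}, $\Psi_n$ maps the set at $n+1$ into the set at $n$. So there is a sequence $\Lambda_n=\Psi_n(\Lambda_{n+1})$ with these invariants whose period is a multiple of $f$.

We also need a sequence $\Lambda_n^\circ=\Psi_n(\Lambda^\circ_{n+1})$ of period $f$. If $(\Lambda_n)$ has period $f$, take $\Lambda^\circ_n=\Lambda_n$. Otherwise, note that the maps $\Psi_n$ are isometric on the finite sets $\{\Lambda_{n+1+jf}\}_j$, by periodicity. Let $\Lambda_n^\circ$ be the midpoint of two members of $\{\Lambda_{n+jf}\}_j$ at maximal distance. In a tree this does not depend on the pair, so $\Lambda_n^\circ=\Psi_n(\Lambda_{n+1}^\circ)$.

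The two members have the same foot and the same distance from the axis. So $\Lambda_n^\circ$ lies between them and their foot, and its invariants are in $\Omega_n$. The directions from $\Lambda_n^\circ$ to the two members give the following property.
\begin{enumerate}
\item[$(*)$] If $(\Lambda_n)$ does not have period $f$, then each $\bar\Lambda_n^\circ$ contains two distinct lines, both different from $\ker\bar F$ and $\ker\bar G$, which are periodic under $\tau_n\cdots\tau_{n+f-1}$.
\end{enumerate}

\begin{lemma}\label{lem:isol}
If $\tau_0\cdots\tau_{f-1}$ fixes a line in $\bar\Lambda_0^\circ$, then $\bar V|_{I_K}$ is scalar.
\end{lemma}
\begin{proof}
Move each $\Lambda_n^\circ$ by a small rational $\delta>0$ in the direction determined by the fixed line. This gives sequences $\Lambda_n^\delta=\Psi_n(\Lambda_{n+1}^\delta)$ of period $f$. By Lemma \ref{lem:pluck}, their invariants $\mu_n(\delta),\mu_n'(\delta)$ are related by the maps $\psi_n$. They are affine in $\delta$ with slopes $\pm1$. Each $\kappa_n(\delta)$ is either always zero or always positive. In the second case $q_n(\delta)=q_n$.

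Suppose that $\kappa_n(\delta)=0$ for some $n$, or that $\kappa_n(\delta)>0$ and $q_n\in\Z$ for some $n$. Then $\mu'_n(\delta)\equiv\pm\mu_n(\delta)$ modulo $\Z$. Applying Lemma \ref{lem:lin}(i) over one period gives
\[
\mu_n(\delta)\equiv c\,\mu_n(\delta)+\sum_{j=0}^{f-1}c_j\nu_j\pmod\Z,
\]
where $c$ and all $c_j$ are odd and of size at most $3^f$. Relations with $c\ne1$ hold for only finitely many $\delta$. A relation with $c=1$ contradicts (H3).

Hence $\kappa_n(\delta)>0$ and $q_n\notin\Z$ for all $n$. By Lemma \ref{lem:lin}(ii), the $\kappa_n(\delta)$ are all equal, and the feet $o_n$ satisfy $o_n=\Psi_n(o_{n+1})$. So $\Psi_n$ maps the segment $[o_{n+1},\Lambda^\delta_{n+1}]$ isometrically onto $[o_n,\Lambda_n^\delta]$. In particular, the map $\tau_n$ at $o_{n+1}$ takes a value different from $\ker\bar F$ and $\ker\bar G$.

Now take $\Lambda=o_{n+1}$. Then $\rho'=-\rho$ and $2\rho\notin\Z$. The rescaled functionals $F_i,G_i$ are orthonormal, so the minimizers of a given type index the non-zero Pl\"ucker coordinates of a subspace. By the exchange property, any two are joined by a chain of minimizers in which $|I|$ changes by at most $1$ at each step. The cost is $2\rho|I|$ plus a constant, modulo $\Z$. So all minimizers of a given type have the same $|I|$.

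Thus each of $\bar W,\bar W^F,\bar W^G$ is the direct sum of its intersections with the two coordinate lines $\ell((u))$ and $\ell'((u))$. Write $\bar W=u^x\ell[[u]]\oplus u^{x'}\ell'[[u]]$. Since $\kappa(o_n)=0$, we have $\bar W^F\ne\bar W^G$. So the two summands of $\bar W$ give the lines $\ker\bar F$ and $\ker\bar G$ of $\bar o_n$. If $x\ne x'$, these are the only values of $\tau_n$, a contradiction.

So $x=x'=d_n/2$ for all $n$. By Corollary \ref{cor:cycle}, applied to $(o_n)$, every stable line has $r_n=d_n/2$. Hence $\bar V|_{I_K}$ is scalar.
\end{proof}

\subsection{The shape of the reduction}

\begin{theorem}\label{thm:rule}
Take any rational solution of \eqref{eq:system}. For each $n$, consider the minimizers that define $\psi_n(\mu_{n+1},\mu'_{n+1})$.
\begin{enumerate}
\item[(i)] Suppose that for every $n$ some minimizer of type $(0,k_n)$ has no single site. Then all $d_n$ are even, and $\bar V|_{I_K}\simeq\omega_f^c\oplus\omega_f^c$ with $c=\sum_{n=0}^{f-1}d_np^n/2$.
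\item[(ii)] Otherwise $\bar V$ is irreducible, and its exponent is found as follows. All minimizers used in the rule are unique.

Let $\eta_n,\eta_n^F,\eta_n^G$ be the numbers of single sites in the minimizers of types $(0,k_n)$, $(1,k_n)$, $(0,k_n+1)$. Choose $n_0\ge0$ with $\eta_{n_0-1}>0$. For $n\ge n_0-1$, let $H_{n+1}\in\{F,G\}$ be the letter at any single site counted by $\eta_n$. If $\eta_n=0$, use the single site counted by $\eta_n^{H_n}$ instead. Put
\[
\varepsilon_{n_0}=1,\qquad\varepsilon_{n+1}=(\eta_n^{H_n}-\eta_n)\varepsilon_n,\qquad r_n=\tfrac12(d_n-\varepsilon_{n+1}\eta_n).
\]
Then $\bar V$ has exponent $\sum_{n=n_0}^{n_0+2f-1}r_np^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\bar V|_{I_K}$ is scalar. Apply Corollary \ref{cor:cycle} to $(\Lambda_n)$ over an unramified extension, and take a stable line of period $g$. The two inertial characters are the powers of $\omega_g$ with exponents $\sum r_np^n$ and $\sum(d_n-r_n)p^n$. They are equal, and $|2r_n-d_n|<p-2$. This forces $2r_n=d_n$ for all $n$.

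Then $\bar W_n$ meets $\ell_{n+1}((u))$ in $u^{r_n}\ell_{n+1}[[u]]$, and its image in the quotient also begins in degree $r_n$. So $\bar W_n$ is complementary to $\bigoplus_{i<r_n}u^i\bar\Lambda_{n+1}$. Hence the pattern with two letters at the sites $i<r_n$ and none elsewhere occurs in its Pl\"ucker vector. By Lemma \ref{lem:pluck} the hypothesis of (i) holds, and we have shown that its conclusion does too.

Suppose now that $\bar V|_{I_K}$ is not scalar. We show that the hypothesis of (i) fails and that the conclusion of (ii) holds. Apply Corollary \ref{cor:cycle} to $(\Lambda_n^\circ)$. By Lemma \ref{lem:isol} there is no stable line of period $f$, so $\bar V$ is irreducible. Take a stable line of period $2f$, with lines $\ell_n$ and exponents $r_n$. By the same lemma, $\ell_n\ne\ell_{n+f}$ for all $n$. Nakayama's lemma gives
\begin{equation}\label{eq:split}
\bar W_n=u^{r_n}\ell_{n+1}[[u]]\oplus u^{r_{n+f}}\ell_{n+1+f}[[u]],\qquad r_n+r_{n+f}=d_n.
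\end{equation}
So only one pattern occurs in the Pl\"ucker vector. By Lemma \ref{lem:pluck}, the minimizer of type $(0,k_n)$ for $\Lambda^\circ_{n+1}$ is unique and has $|r_n-r_{n+f}|$ single sites. The kernel of the letter at each of these sites is the line with the smaller exponent in \eqref{eq:split}.

Since $\bar V|_{I_K}$ is not scalar, $r_n\ne r_{n+f}$ for some $n$. For this $n$, the map $\tau_n$ takes only the values $\ell_n$ and $\ell_{n+f}$. So $\ell_{n+1}$ and $\ell_{n+1+f}$ are the only periodic lines in $\bar\Lambda^\circ_{n+1}$. One of them is $\ker\bar F$ or $\ker\bar G$. By $(*)$, the sequence $(\Lambda_n)$ has period $f$ and equals $(\Lambda_n^\circ)$. So the minimizers just found are those of the given solution, $\eta_n=|r_n-r_{n+f}|$, and the hypothesis of (i) fails.

It remains to identify $r_n$. After shifting the stable line by $f$, we may assume $\ker\bar H_{n_0}=\ell_{n_0}$. We claim that $\ker\bar H_n$ is $\ell_n$ if $\varepsilon_n=1$, and $\ell_{n+f}$ if $\varepsilon_n=-1$. Assume this for $n$. By symmetry we may take $\varepsilon_n=1$. The module $\bar W_n^{H_n}$ is the preimage of $\ell_n$ in $\bar W_n$, so
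\[
\bar W_n^{H_n}=u^{r_n}\ell_{n+1}[[u]]\oplus u^{r_{n+f}+1}\ell_{n+1+f}[[u]].
\]
Its minimizer is therefore unique. If $r_n\le r_{n+f}$, then $\eta_n^{H_n}-\eta_n=1$ and $\ker\bar H_{n+1}=\ell_{n+1}$. If $r_n>r_{n+f}$, then $\eta_n^{H_n}-\eta_n=-1$ and $\ker\bar H_{n+1}=\ell_{n+1+f}$. This proves the claim for $n+1$. In both cases $r_n=\frac12(d_n-\varepsilon_{n+1}\eta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The choice of $(k_n)$, the system \eqref{eq:system} and the rule of Theorem \ref{thm:rule} involve only the weights and the partial slopes. In case (ii) of that theorem, $\bar V$ is irreducible. In case (i), $\bar V|_{I_K}$ is scalar, and $\sum h_n=\sum d_n+(p-1)\sum k_n$ is even.
\end{proof}

\end{document}
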